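\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical Schr\"odinger-Poisson equations by direct minimization]
{Standing waves for critical Schr\"odinger-Poisson equations in $\R^3$ by minimization under an exponential barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Y. He and G. Li: for large $\lambda$ and small $\e$, the system
\[
\begin{cases}
-\e^2\Delta u+V(x)u+\psi u=\lambda|u|^{p-2}u+|u|^4u&\text{in }\R^3,\\
-\e^2\Delta\psi=u^2&\text{in }\R^3
\end{cases}
\]
has a positive, exponentially decaying solution which concentrates at local minima of $V$ as $\e\to0$. We minimize under a Nehari inequality among the functions lying below a translate of a fixed exponential, and show that the minimizer lies below half of such a translate. Neither Palais-Smale sequences nor ground states of a limiting problem are needed. The original range $3<p\le4$ is replaced by $2<p<6$, and the estimates are uniform in large $\lambda$.
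\end{abstract}

\maketitle

\section{Introduction and Main Result}

The subject of this paper is the critical Schr\"odinger-Poisson system
\begin{equation}\label{1.1}
\begin{cases}
-\e^2\Delta u+V(x)u+\psi u=\lambda|u|^{p-2}u+|u|^4u\ \text{ in }\R^3,\\
-\e^2\Delta\psi=u^2\ \text{ in }\R^3,\quad u>0,\quad u\in H^1(\R^3),
\end{cases}
\end{equation}
with $\e,\lambda>0$ and $2<p<6$. The hypotheses on the potential are:

\smallskip
\noindent$(V_1)$ $V$ is continuous on $\R^3$ and $\alpha:=\inf_{\R^3}V>0$;

\noindent$(V_2)$ $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded domain $\Lambda$.
\smallskip

\noindent Thus $\mathcal M:=\{x\in\overline\Lambda:V(x)=V_0\}$ is a nonempty compact subset of $\Lambda$. We place the origin at a point of $\mathcal M$.

Systems of this kind were proposed by V. Benci and D. Fortunato \cite{bf} for a charged quantum particle coupled to its own electric field. D. Ruiz \cite{ru} showed how solvability of the autonomous subcritical system depends on the exponent and on the strength of the coupling. A. Azzollini, P. d'Avenia and A. Pomponio \cite{adp} treated general subcritical nonlinearities when the coupling is weak.

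For the Schr\"odinger equation without the Poisson term, M. del Pino and P. Felmer \cite{pf} obtained concentrating solutions under $(V_1)$, $(V_2)$ by modifying the nonlinearity outside $\Lambda$. J. Byeon and L. Jeanjean \cite{bj} reached much more general nonlinearities by a deformation near the set of ground states of the limiting equation. Their method was adapted by J. Seok \cite{s} and, for critical growth, by J. Zhang \cite{z} to the system whose second equation is $-\Delta\psi=u^2$. There the Poisson term disappears as $\e\to0$, whereas in \eqref{1.1} it does not.

Y. He and G. Li \cite[Theorem 1.1]{hl} proved existence, concentration and exponential decay for \eqref{1.1} when $3<p\le4$ and $\lambda$ is large. They construct ground states of the critical limiting system with the help of the Pohozaev identity and prove that these form a compact set up to translations. They then penalize the functional, exclude critical bubbles, apply a deformation argument on large balls, and conclude by Moser iteration. K. Teng \cite{t1,t2} later studied fractional versions of \eqref{1.1}, also through penalization and a limiting problem.

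We give a direct proof of the following statement, which contains the theorem of He and Li.

\begin{theorem}\label{main}
Assume $(V_1)$, $(V_2)$ and $2<p<6$. There are positive constants $\lambda^*\ge1$, $\e^*$, $C_1$, $C_2$, depending only on $p$, $V$ and $\Lambda$, such that \eqref{1.1} has a positive solution $u_\e\in H^1(\R^3)$ whenever $\lambda\ge\lambda^*$ and $0<\e<\e^*$. This solution attains its maximum, and each of its global maximum points $x_\e$ satisfies

\noindent$(i)$ $\dist(x_\e,\mathcal M)\to0$ as $\e\to0$, uniformly in $\lambda\ge\lambda^*$;

\noindent$(ii)$ for all $x\in\R^3$,
\[
u_\e(x)\le C_1\lambda^{-\frac1{p-2}}\exp\Bigl(-\frac{C_2}{\e}|x-x_\e|\Bigr).
\]
\end{theorem}

The paper \cite{hl} also yields ground states of the limiting system and convergence to them. These facts are not part of its main theorem, and we neither use nor reprove them. We do not compare the two values of $\lambda^*$.

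Let us outline the argument. Put $\phi_v=\frac1{4\pi|x|}*v^2$. The substitution
\begin{equation}\label{1.2}
\mu=\lambda^{-\frac2{p-2}},\qquad u(x)=\sqrt\mu\,v(x/\e),\qquad\psi(x)=\mu\,\phi_v(x/\e)
\end{equation}
reduces \eqref{1.1} to
\begin{equation}\label{1.3}
-\Delta v+V(\e x)v+\mu\phi_vv=v^{p-1}+\mu^2v^5,\qquad v>0,\quad v\in H^1(\R^3).
\end{equation}
We impose the expected conclusion as a constraint: only those $v$ compete for which
\[
|v(x)|\le Le^{-\kappa|x-y|}\quad\text{for some }y\text{ with }\e y\in\overline\Lambda,
\]
where $L$ and $\kappa$ are fixed. Under this barrier the Poisson term and the critical term act as potentials of size $O(\mu)$, and a minimizer of Nehari type exists by dominated convergence. Its center $y$ has $\e y$ close to $\mathcal M$, since otherwise moving it to the origin would lower the energy. Downward variations are always allowed, so the minimizer satisfies a differential inequality. It is also nearly optimal in the subcritical Sobolev inequality. These two facts give exponential decay with a constant \emph{independent of $L$}. If $L$ was taken at least twice that constant, the barrier is inactive and the minimizer solves \eqref{1.3}.

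Several ingredients are borrowed. The constraint goes back to Z. Nehari \cite{n}, and relaxing it to an inequality is a standard device. Minimizing under pointwise constraints which are afterwards shown to be inactive is familiar from Moser-Bangert theory, see \cite{rs}. A high power is often controlled by an a posteriori $L^\infty$ bound, see \cite{ass} for Schr\"odinger-Poisson systems, and comparison with barriers is how the penalization is removed in \cite{mv}. Lemma~\ref{local} below is a version, with the sharp constant, of the estimate behind P.-L. Lions' vanishing lemma \cite{lio}. We prove it by E. H. Lieb's averaging over translations \cite{lie}; a related argument for the critical exponent appears in \cite{dn}.

Section 2 contains the decay estimate. In Section 3 we solve the constrained problem and locate the minimizer. In Section 4 we remove the constraints and obtain Theorem~\ref{main}.

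\section{Preliminaries}

Integrals are over $\R^3$ unless indicated otherwise, and $|\cdot|_q$ is the norm of $L^q(\R^3)$. For $\e\ge0$ let $H_\e$ be the Hilbert space of all $v\in H^1(\R^3)$ for which
\[
\|v\|_\e^2:=\int\bigl(|\nabla v|^2+V(\e x)v^2\bigr)<\infty .
\]
In particular $\|v\|_0^2=|\nabla v|_2^2+V_0|v|_2^2$. We set
\[
S:=\inf_{v\in H^1(\R^3)\setminus\{0\}}\frac{\|v\|_0^2}{|v|_p^2}>0,\qquad
\ell:=S^{\frac p{p-2}},\qquad \kappa:=\sqrt{\alpha/8}.
\]
We shall not need to know that $S$ is attained.

Besides the Sobolev and Rellich theorems, we use two standard facts. First, for $v\in H^1(\R^3)$ the function $\phi_v\in D^{1,2}(\R^3)$ solves $-\Delta\phi_v=v^2$, and $N(v):=\int\phi_vv^2$ is a translation invariant $C^1$ functional on $H^1(\R^3)$ with $N'(v)\zeta=4\int\phi_vv\zeta$ (see \cite{ru}). Second, a nonnegative, nonzero weak solution $v\in H^1(\R^3)$ of $-\Delta v+q(x)v=0$ with $q\in L^\infty_{\rm loc}(\R^3)$ is continuous and everywhere positive (\cite[Theorems 8.20 and 8.22]{gt}).

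\begin{lemma}\label{local}
For each $\eta>0$ there is $R=R(\eta,V_0)>0$ with the following property. For every $v\in H^1(\R^3)$ there is $z\in\R^3$ such that
\[
S|v|_p^p\le(1+\eta)\|v\|_0^2\Bigl(\int_{B_R(z)}|v|^p\Bigr)^{\frac{p-2}p}.
\]
\end{lemma}

\begin{proof}
By dilating a fixed function we find $R$ and $\chi\in C_c^\infty(B_R(0))$ with $|\chi|_2=1$ and $|\nabla\chi|_2^2\le\eta V_0$. Put $\chi_z=\chi(\cdot-z)$. The function $z\mapsto(\int_{B_R(z)}|v|^p)^{(p-2)/p}$ is continuous and vanishes at infinity, so it has a maximum $D$. H\"older's inequality and the definition of $S$ give
\[
S\int\chi_z^2|v|^p\le SD\,|\chi_zv|_p^2\le D\,\|\chi_zv\|_0^2 .
\]
Integrate in $z$. Since $\int\chi^2=1$ and $\int\chi\nabla\chi=0$, the result is
\[
S|v|_p^p\le D\bigl(\|v\|_0^2+|\nabla\chi|_2^2\,|v|_2^2\bigr)\le(1+\eta)D\,\|v\|_0^2 .\qedhere
\]
\end{proof}

The next lemma turns decay with an arbitrary constant into decay with a fixed one.

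\begin{lemma}\label{decay}
There are $\eta,L_0>0$, depending only on $p$, $\alpha$ and $V_0$, with the following property. Let $v\in H^1(\R^3)\setminus\{0\}$ be nonnegative, with $e^{\kappa|x|}v\in L^\infty(\R^3)$. Suppose that
\begin{equation}\label{2.1}
-\Delta v+\frac\alpha2v\le3v^{p-1}
\end{equation}
in the sense of distributions, and that
\begin{equation}\label{2.2}
|v|_p^p\le\ell+\eta,\qquad\|v\|_0^2\le(1+\eta)|v|_p^p .
\end{equation}
Then $v(x)\le L_0e^{-\kappa|x-z|}$ a.e., for some $z\in\R^3$.
\end{lemma}

\begin{proof}
The kernel $T(x)=3e^{-\kappa|x|}/(4\pi|x|)$ belongs to $L^q(\R^3)$ for $1\le q<3$, in particular for $q=p/2$. Fix $\eta>0$ so small that
\[
\sigma:=\ell+\eta-(1+\eta)^{-\frac{2p}{p-2}}\ell
\quad\text{satisfies}\quad
|T|_{p/2}\,\sigma^{\frac{p-2}p}\le\frac12 .
\]
Let $B=B_R(z)$ be the ball given by Lemma~\ref{local}. The second inequality in \eqref{2.2} yields $\int_Bv^p\ge(1+\eta)^{-2p/(p-2)}\ell$, and the first then yields
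\begin{equation}\label{2.3}
\int_{\R^3\setminus B}v^p\le\sigma .
\end{equation}

Since $\alpha/2=(2\kappa)^2$ and $v^{p-1}\in L^2(\R^3)$, the function $g=\frac{e^{-2\kappa|x|}}{4\pi|x|}*(3v^{p-1})$ belongs to $H^1(\R^3)$ and solves $-\Delta g+\frac\alpha2g=3v^{p-1}$. By density, \eqref{2.1} may be tested with nonnegative $H^1$ functions. Subtracting the equation for $g$ and testing with $(v-g)^+$, we get $v\le g$. By the triangle inequality, $h(x):=e^{\kappa|x-z|}v(x)$ therefore satisfies
\[
h\le T*(v^{p-2}h).
\]
Let $m=|h|_\infty$, which is positive and finite by assumption. Put $\theta=1-p/6\in(0,1)$ and $r=p/(2-\theta)\in(1,3)$. In the convolution we use $h\le m$ outside $B$ and $h\le m^{1-\theta}(e^{\kappa R}v)^\theta$ in $B$. H\"older's inequality and \eqref{2.3} give
\[
m\le m\,|T|_{p/2}\,\sigma^{\frac{p-2}p}+m^{1-\theta}e^{\theta\kappa R}\,|T|_r\,|v|_p^{p-2+\theta}.
\]
The first term is at most $m/2$. Hence
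\[
m^\theta\le2e^{\theta\kappa R}\,|T|_r\,(\ell+\eta)^{\frac{p-2+\theta}p}=:L_0^\theta .\qedhere
\]
\end{proof}

\section{The constrained problem}

Let $\eta$ and $L_0$ be as in Lemma~\ref{decay}. Fix $U\in C_c^\infty(\R^3)$ with
\begin{equation}\label{3.1}
\|U\|_0^2<|U|_p^p<\ell+\eta .
\end{equation}
To obtain it, take $U_1\in C_c^\infty(\R^3)$ whose quotient $S_1=\|U_1\|_0^2/|U_1|_p^2$ satisfies $S_1^{p/(p-2)}<\ell+\eta$, normalize it so that $\|U_1\|_0^2=|U_1|_p^p=S_1^{p/(p-2)}$, and multiply it by a number slightly larger than $1$. Next fix $L\ge2L_0$ so large that $|U(x)|\le Le^{-\kappa|x|}$ on $\R^3$, and write
\[
W(x)=Le^{-\kappa|x|},\qquad W_y=W(\cdot-y).
\]

From now on $0<\mu\le\mu^*\le1$ and $0<\e<\e^*$. The thresholds $\mu^*$, $\e^*$ are chosen after $U$ and $L$, and will be decreased finitely many times. Positive constants $c$, $C$ may depend on $p,V,\Lambda,U,L$, but on nothing else. We write $O(\mu)$ for a quantity of modulus at most $C\mu$, and $o(1)$ for one whose modulus is bounded by a function of $\e$ alone that tends to $0$ with $\e$.

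The functional of \eqref{1.3} is
\[
I(v)=\frac12\|v\|_\e^2+\frac\mu4N(v)-\frac1p|v|_p^p-\frac{\mu^2}6|v|_6^6,\qquad v\in H_\e .
\]
We split it as
\begin{equation}\label{3.2}
pI=G+\frac{p-2}2J,
\end{equation}
where $G,J\in C^1(H_\e,\R)$ are given by
\begin{align*}
G(v)&=I'(v)v=\|v\|_\e^2-|v|_p^p+\mu N(v)-\mu^2|v|_6^6,\\
J(v)&=\|v\|_\e^2+\frac{p-4}{2(p-2)}\,\mu N(v)+\frac{6-p}{3(p-2)}\,\mu^2|v|_6^6 .
\end{align*}
Call $y\in\R^3$ a \emph{center} of $v$ if $\e y\in\overline\Lambda$ and $|v|\le W_y$ a.e. We shall minimize $J$ on
\[
\mathcal A:=\{v\in H_\e\setminus\{0\}:\ v\text{ has a center and }G(v)\le0\}.
\]

Suppose that $v\in H^1(\R^3)$ and $|v|\le W_y$ for some $y$. Then $|v|\le L$, and splitting the convolution at distance $1$ gives $0\le\phi_v\le L^2+|W|_2^2$. So if $F$ is any of the three functionals $N$, $|\cdot|_p^p$, $|\cdot|_6^6$, then
\begin{equation}\label{3.3}
0\le F(v)\le C|v|_2^2,\qquad|F'(v)\zeta|\le C\int|v\zeta|\quad\text{for }\zeta\in H^1(\R^3).
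\end{equation}
As $\alpha|v|_2^2\le\|v\|_\e^2$, every $v\in H_\e$ with a center satisfies
\begin{equation}\label{3.4}
\begin{gathered}
J(v)=(1+O(\mu))\|v\|_\e^2,\qquad J'(v)v=2(1+O(\mu))\|v\|_\e^2,\\
G(v)=(1+O(\mu))\|v\|_\e^2-|v|_p^p .
\end{gathered}
\end{equation}
We take $\mu^*$ so small that the three factors $1+O(\mu)$ lie in $[\frac12,2]$. For $v\in\mathcal A$ we then have
\[
\tfrac12\|v\|_\e^2\le|v|_p^p\le|v|_\infty^{p-2}|v|_2^2 .
\]
Combining this in turn with $|v|_p\le C\|v\|_\e$, with $|v|_\infty\le L$ and with $\alpha|v|_2^2\le\|v\|_\e^2$, we find a constant $c$, fixed from here on, such that
\begin{equation}\label{3.5}
|v|_p\ge c,\qquad|v|_2\ge c,\qquad|v|_\infty\ge c\qquad\text{for all }v\in\mathcal A .
\end{equation}

\begin{proposition}\label{min}
If $\mu^*$ and $\e^*$ are small, then $J$ attains its minimum over $\mathcal A$ at some $v\ge0$. Moreover,
\begin{equation}\label{3.6}
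G(v)=0,\qquad J(v)\le\|U\|_0^2+O(\mu)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The origin is a center of $U$, and $\|U\|_\e^2=\|U\|_0^2+o(1)$. By \eqref{3.1} and \eqref{3.4}, $U\in\mathcal A$ for small $\mu^*$ and $\e^*$, and $J(U)=\|U\|_0^2+O(\mu)+o(1)$.

Fix $\e$ and $\mu$, and take a minimizing sequence $v_n$ with centers $y_n$. Replacing $v_n$ by $|v_n|$, we have $v_n\ge0$. The sequence is bounded in $H_\e$ by \eqref{3.4}. Along a subsequence, $y_n\to y$ and $v_n\to v$ weakly in $H_\e$ and a.e. Thus $v\ge0$ and $y$ is a center of $v$. All $v_n$ lie below one multiple of $W$, so dominated convergence (on $\R^3\times\R^3$ in the case of $N$) gives $F(v_n)\to F(v)$ for the three functionals in \eqref{3.3}. In particular $|v|_p\ge c$. By weak lower semicontinuity of the norm, $G(v)\le0$ and $J(v)\le\inf_{\mathcal A}J$. So $v$ is a minimizer, and $J(v)\le J(U)$.

If $G(v)<0$, then $tv\in\mathcal A$ for $t<1$ close to $1$, while $J(tv)<J(v)$ because $J'(v)v>0$. Hence $G(v)=0$.
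\end{proof}

In what follows $v$ is this minimizer and $y$ is a center of $v$. Minimality will be used in the following form:
\begin{equation}\label{3.7}
\text{no $w\in H_\e\setminus\{0\}$ with a center has both $J(w)<J(v)$ and $G(w)<G(v)$.}
\end{equation}

\begin{lemma}\label{locate}
We have $\|v\|_0^2\le\|v\|_\e^2+o(1)$ and $\dist(\e y,\mathcal M)=o(1)$.
\end{lemma}

\begin{proof}
Let $d=(V(\e y)-V_0)|v|_2^2\ge0$. Since $0\le v\le W_y$,
\begin{equation}\label{3.8}
\begin{aligned}
\|v\|_0^2+d-\|v\|_\e^2&=\int\bigl(V(\e y)-V(\e x)\bigr)v^2\,dx\\
&\le\int\max_{\xi\in\overline\Lambda}\bigl(V(\xi)-V(\xi+\e x)\bigr)^+\,W(x)^2\,dx=o(1).
\end{aligned}
\end{equation}
Indeed, the maximum is at most $\max_{\overline\Lambda}V$, and it tends to $0$ for each $x$ because $V$ is uniformly continuous on compact sets. This proves the first assertion.

Now move $v$ to the origin and cut off its tail: put $\tilde v=v(\cdot+y)$ and $w=(\tilde v-\e)^+$. Then $0\le w\le\tilde v\le W$, so the origin is a center of $w$. By \eqref{3.5}, $w\ne0$ if $\e^*\le c$. On the support of $w$ we have $|\e x|\le\kappa^{-1}\e\log(L/\e)$, and hence $V(\e x)=V_0+o(1)$. Therefore $w\in H_\e$ and, by \eqref{3.8},
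\[
\|w\|_\e^2=\|w\|_0^2+o(1)\le\|v\|_0^2+o(1)\le\|v\|_\e^2-d+o(1).
\]
The functionals $F$ are translation invariant, and \eqref{3.3} holds on the segment from $w$ to $\tilde v$. Thus $|F(w)-F(v)|\le C\int W|w-\tilde v|\le C\e$. Consequently there is $\delta=o(1)$ such that
\[
J(w)\le J(v)-d+\delta,\qquad G(w)\le G(v)-d+\delta .
\]
By \eqref{3.7}, $d\le\delta$. Since $|v|_2\ge c$, this gives $V(\e y)=V_0+o(1)$. The second assertion follows from the continuity of $V$ and the compactness of $\overline\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
We keep the minimizer $v$ and its center $y$ from Section 3.

\medskip
\noindent\textbf{Step 1}: $v$ satisfies \eqref{2.1}.

Let $0\le\varphi\in C_c^\infty(\R^3)$. For small $s>0$ we have $v-s\varphi\ne0$ and $|v-s\varphi|\le\max\{v,s\varphi\}\le W_y$. By \eqref{3.7}, the numbers $J'(v)\varphi$ and $G'(v)\varphi$ cannot both be positive. By \eqref{3.3}, each of them is at least
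\[
2\int\bigl(\nabla v\cdot\nabla\varphi+\alpha v\varphi\bigr)-p\int v^{p-1}\varphi-C\mu\int v\varphi .
\]
So this expression is nonpositive. Since $p<6$, we obtain \eqref{2.1} as soon as $C\mu^*\le\alpha$.

\medskip
\noindent\textbf{Step 2}: $v\le\frac12W_z$ for some $z$ with $\e z\in\Lambda$.

From \eqref{3.4}, \eqref{3.6} and Lemma~\ref{locate},
\begin{gather*}
|v|_p^p=(1+O(\mu))J(v)\le\|U\|_0^2+O(\mu)+o(1),\\
\|v\|_0^2\le\|v\|_\e^2+o(1)=(1+O(\mu))|v|_p^p+o(1).
\end{gather*}
Since $\|U\|_0^2<\ell+\eta$ and $|v|_p\ge c$, both inequalities in \eqref{2.2} hold if $\mu^*$ and $\e^*$ are small. Also $e^{\kappa|x|}v$ is bounded, because $v\le W_y$. Lemma~\ref{decay} and $L\ge2L_0$ now give a point $z$ with $v\le\frac12W_z$.

Put $\rho=\kappa^{-1}\log(2L/c)$. The set $\{v\ge c/2\}$ has positive measure by \eqref{3.5}. As $v\le\min\{W_y,W_z\}$, almost every point of this set is within distance $\rho$ of both $y$ and $z$. Hence $|y-z|\le2\rho$, and $\dist(\e z,\mathcal M)=o(1)$ by Lemma~\ref{locate}. Since $\mathcal M$ is a compact subset of the open set $\Lambda$, we get $\e z\in\Lambda$ if $\e^*$ is small. This is the last restriction on $\mu^*$ and $\e^*$.

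\medskip
\noindent\textbf{Step 3}: $v$ solves \eqref{1.3}.

Suppose that $I'(v)\varphi\ne0$ for some $\varphi\in C_c^\infty(\R^3)$, and normalize $\varphi$ so that $I'(v)\varphi=-1$. Since $J'(v)v>0$, we can choose $\tau\in\R$ such that $\zeta=\varphi+\tau v$ satisfies $J'(v)\zeta=-1$. Since $I'(v)v=G(v)=0$, we also have $I'(v)\zeta=-1$. Then \eqref{3.2} gives
\[
G'(v)\zeta=-p+\frac{p-2}2<0 .
\]
So, for small $s>0$, the function $w=v+s\zeta$ is nonzero and has $J(w)<J(v)$ and $G(w)<G(v)$. By Step 2 it has the center $z$, because
\[
|w|\le\tfrac12(1+s|\tau|)W_z+s|\varphi|\le W_z
\]
for small $s$. This contradicts \eqref{3.7}.

Thus $v$ is a weak solution of $-\Delta v+q(x)v=0$ with $q=V(\e x)+\mu\phi_v-v^{p-2}-\mu^2v^4$. As $q$ is locally bounded, $v$ is continuous and positive.

\medskip
\noindent\textbf{Step 4}: concentration and decay.

Set $\lambda^*=(\mu^*)^{-(p-2)/2}\ge1$. For $\lambda\ge\lambda^*$ and $0<\e<\e^*$ we have $\mu=\lambda^{-2/(p-2)}\le\mu^*$, so \eqref{1.2} gives a positive solution $u_\e(x)=\lambda^{-1/(p-2)}v(x/\e)$ of \eqref{1.1}. It is continuous and tends to $0$ at infinity, so it attains its maximum. If $x_\e$ is a global maximum point, then
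\[
c\le v(x_\e/\e)\le W_y(x_\e/\e),
\]
whence $|x_\e-\e y|\le\e\rho$. Together with Lemma~\ref{locate}, whose estimate is uniform in $\mu$, this proves $(i)$. Finally,
\[
u_\e(x)\le\lambda^{-\frac1{p-2}}L\exp\Bigl(-\frac\kappa\e|x-\e y|\Bigr)
\le\lambda^{-\frac1{p-2}}Le^{\kappa\rho}\exp\Bigl(-\frac\kappa\e|x-x_\e|\Bigr),
\]
which is $(ii)$ with $C_1=Le^{\kappa\rho}$ and $C_2=\kappa$.
\end{proof}

\end{document}
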